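\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Index bounded metrics]{Index bounded metrics and a converse to the Bonnet-Myers theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a closed manifold of dimension other than four has finite fundamental group if and only if it carries a Riemannian metric in which every long enough geodesic has conjugate points. In particular, every simply-connected Lagrangian of dimension other than four in a Calabi-Yau manifold has an index bounded Weinstein neighborhood.
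\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Riemannian metric on a closed manifold $L$ is \textit{index bounded} if closed geodesics of bounded Morse index have bounded length. The analogous condition on Reeb orbits is a main tool for computing local Floer invariants in Calabi-Yau manifolds. McLean \cite{Mc} used it to compare the quantum products of birational Calabi-Yau manifolds, and Tonkonog-Varolgunes \cite{TV} used it to prove the rigidity of skeleta. For an index bounded Liouville domain $D$ in a Calabi-Yau manifold $M$, Sun \cite{Sun} constructed a spectral sequence from the classical symplectic cohomology of $D$ to the relative symplectic cohomology $SH_M(D)$ of Varolgunes \cite{Var}.

The motivating case in \cite{Sun} is a Weinstein neighborhood of a simply-connected Lagrangian $L$, whose own Floer cohomology may be undefined. Such a neighborhood is supplied by an index bounded metric on $L$, so one wants to know which manifolds have one. Sun observes that positive Ricci curvature is enough. The reason is the proof of the Bonnet-Myers theorem \cite{Mi1}, which has two steps:
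$$
\Ric>0\ \Longrightarrow\ \text{all long geodesics have conjugate points}\ \Longrightarrow\ \pi_1(L)\text{ is finite}.
$$
The middle property makes the index grow linearly with the length.

The general sufficient conditions for the middle property that we know are all curvature conditions. They include the integral condition of Ambrose \cite{Am} and positive Bakry-\'Emery Ricci curvature, and surgery gives many examples, see Sha-Yang \cite{SY} and Reiser-Tripaldi \cite{RT}. But positive Ricci curvature is much stronger than finiteness of $\pi_1$. Some exotic spheres do not even admit positive scalar curvature \cite{Hi}, and in each dimension the number of generators of $\pi_1$ is bounded under $\Ric>0$ \cite{KW}. For an arbitrary metric on a simply-connected manifold, Gromov \cite{Gr} proved a linear relation between length and degree in the homology of the loop space. This does not control individual geodesics.

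We show that the second step of the Bonnet-Myers theorem can be reversed.

\begin{theorem}\label{main}
Let $L$ be a closed connected smooth manifold of dimension $n\geq 2$, with $n\neq 4$. The following are equivalent.
\begin{enumerate}
\item The group $\pi_1(L)$ is finite.
\item There are a Riemannian metric on $L$ and a number $\ell>0$ such that every geodesic segment of length $\ell$ contains a pair of conjugate points.
\end{enumerate}
When they hold, the metric and $\ell$ can be chosen so that every closed geodesic $\gamma$ is non-degenerate and satisfies
\begin{equation}\label{linear}
\ind(\gamma)\geq \length(\gamma)/\ell-1 .
\end{equation}
In particular, the metric is index bounded.
\end{theorem}

\begin{remark}
So in each dimension $n\geq5$, property $(2)$ is compatible with every finite fundamental group and puts no further restriction on the topology or the smooth structure. We do not settle dimension four. There we prove $(2)$ for manifolds with a handle decomposition without one-handles, see Theorem \ref{closed}.
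\end{remark}

Here is the idea of the proof. Property $(2)$ says that there is no complete geodesic without conjugate points. Multiply any metric by $e^{2Kf}$, where $f$ is a Morse function and $K$ is large. Along a geodesic, $f$ can then have a maximum only near a critical point. If that point has index at least two, we find conjugate points nearby. Hence handles of index at least two can be ignored.

The main difficulty is caused by the one-handles, which have to be treated together with the relations of $G=\pi_1(L)$. We choose a surface $B$ with a connected $G$-cover $\Gamma$, place $\Gamma$ in a ball, and join the sheets of $\Gamma$ over $B$ by a thin fiberwise connected sum. Finiteness of $G$ is what makes $\Gamma$ compact. The metric on the ball forces a geodesic without conjugate points to follow the cone over $\Gamma$. Such a geodesic behaves like a particle which falls through the connected sum again and again, and each passage focuses it.

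Several ingredients are adapted from other settings. The test fields in Lemma \ref{blow} are the translations which destabilize self-shrinkers in Colding-Minicozzi \cite{CoM}. The slow change of cross-section in Lemma \ref{tip} is a familiar device in Ricci curvature, see Colding-Naber \cite{CN}. The focusing of trajectories near a turning point is studied by Montgomery \cite{Mo}, following Seifert.

For Lagrangians, Theorem \ref{main} removes the metric hypothesis from \cite{Sun}.

\begin{corollary}\label{lag}
Let $(M,\omega)$ be a closed symplectic manifold with $c_1(TM)=0$. Let $L\subset M$ be a closed connected Lagrangian of dimension $n\geq2$, $n\neq4$, such that $\pi_1(L)$ is finite and maps trivially to $\pi_1(M)$. Then $L$ has arbitrarily small Weinstein neighborhoods $D$ with index bounded boundary. If $[\omega]$ is rational then, after rescaling $\omega$, the spectral sequence of \cite[Theorem 1.1]{Sun} applies to $SH_M(D)$.
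\end{corollary}

Section \ref{sec:back} collects basic facts on stability. Section \ref{sec:conf} treats handles of index at least two. In Section \ref{sec:model} we build the metric on a thickened two-complex and prove Theorem \ref{main}. Section \ref{sec:examples} contains the proof of Corollary \ref{lag} and a lower bound for the indices of all closed geodesics.

\section{Backgrounds}\label{sec:back}

Corners of manifolds are rounded whenever we speak of diffeomorphism types. A regular level set of a function $f$ is \textit{convex} if $\Hess f\geq0$ on its tangent spaces, and \textit{strictly convex} if $\Hess f>0$ there. The letters $c,C$ without subscripts in estimates denote positive constants which may change from line to line.

\subsection{Stable geodesics}
A geodesic is \textit{stable} if the second variation of length is non-negative on each compact subsegment, for variations which fix the endpoints. An unstable segment contains a pair of conjugate points \cite{Mi1}. A \textit{stable line} is a non-constant stable geodesic defined on all of $\R$. It need not be injective or minimizing. Stability passes to limits when the metrics converge smoothly and the geodesics converge in $C^1_{loc}$.

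\begin{lemma}\label{compact}
Let $A$ be a compact subset of a Riemannian manifold.
\begin{enumerate}
\item If $A$ contains no stable line, there is $\ell>0$ such that all geodesic segments in $A$ of length $\ell$ are unstable, for the given metric and for all $C^\infty$-close ones.
\item The union of the stable lines contained in $A$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
Take unit speed stable segments in $A$, centered at time zero, with lengths going to infinity and metrics converging to the given one. A subsequence converges to a stable line in $A$. Both statements follow.
\end{proof}

By $(2)$, a continuous function attains its maximum over all stable lines in $A$, if there are any. We will use this repeatedly.

\subsection{Mechanical systems}
A metric $g$ and a potential $U$, which may depend on time, define the action $\int(\frac12\abs{q'}^2-U(q))\,dt$. Its critical curves are called \textit{trajectories}. A trajectory is \textit{stable} if the second variation of the action is non-negative on all compactly supported, continuous, piecewise smooth vector fields. In the autonomous case the second variation is
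\begin{equation}\label{second}
I(\xi)=\int \abs{\xi'}^2-\langle R(\xi,q')q',\xi\rangle-\Hess U(\xi,\xi)\ dt .
\end{equation}

\begin{lemma}\label{maupertuis}
Suppose that $g$ and $U$ are autonomous and $U<0$. A stable geodesic of the metric $-2U\cdot g$, parameterized so that $\frac12\abs{q'}_g^2+U=0$, is a stable trajectory.
\end{lemma}
\begin{proof}
We have $\frac12\abs{q'}^2-U\geq\sqrt{-2U}\,\abs{q'}$, with equality for the stated parameterization. So the difference between action and length has a minimum at our curve. Its first variation vanishes and its second variation is non-negative.
\end{proof}

\subsection{Handles}
We use the following case of a theorem of Wall.

\begin{theorem}[\cite{Wa}]\label{wall}
Let $X$ be a compact connected smooth manifold of dimension at least five, with non-empty connected boundary. If $\pi_1(\partial X)\to\pi_1(X)$ is surjective, then $X$ is obtained from a collar of $\partial X$ by attaching handles of index at least two.
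\end{theorem}

\section{A conformal change of the metric}\label{sec:conf}

\subsection{Instability at a maximum}
Let $u$ be a function on $(X,g)$. A geodesic of $e^{2Ku}g$, parameterized by $g$-arclength and with unit tangent $T$, satisfies
\begin{equation}\label{geo}
\nabla_TT=K(\nabla u)^\perp .
\end{equation}
Here $\perp$ is the projection normal to $T$, and everything is computed with $g$.

\begin{lemma}\label{blow}
Let $A\subset X$ be compact and $\delta>0$. Suppose that at each critical point of $u$ in $A$, the Hessian is positive definite or has at least two negative eigenvalues. Then the following holds for all large $K$. If $\gamma:[-\delta,\delta]\to X$ solves $(\ref{geo})$, if $\gamma(0)\in A$, and if $u\circ\gamma$ attains its maximum at $0$, then $\gamma$ is unstable for $e^{2Ku}g$. The lower bound for $K$ is uniform in compact smooth families of such data.
\end{lemma}
\begin{proof}
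Suppose there are stable such curves $\gamma_K$ with $K\to\infty$. In the case of a family, we assume that the parameters converge. At time zero,
$$
0\geq(u\circ\gamma_K)''=\Hess u(T,T)+K\abs{\nabla u}^2 .
$$
Hence $\abs{\nabla u}\leq CK^{-1/2}$ at $\gamma_K(0)$. A subsequence of these points converges to a critical point in $A$ whose Hessian $H$ is not positive definite. So $H$ has two negative eigenvalues.

Use normal coordinates for the metric $Kg$ centered at $\gamma_K(0)$. Along a subsequence, the functions $K(u-u(\gamma_K(0)))$ converge in $C^\infty_{loc}$ to a quadratic polynomial $P$ on Euclidean space with Hessian $H$. The rescaled curves converge to a unit speed curve $\gamma$, defined on $\R$, with
$$
T'=(\nabla P)^\perp,\qquad P\circ\gamma\leq0 .
$$
It is stable for the functional $\int e^Pds$. Write $D$ for the normal derivative along $\gamma$, and $P'=(P\circ\gamma)'$. The second variation on compactly supported normal fields is
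$$
I(\xi)=\int\big(\abs{D\xi}^2-\langle T',\xi\rangle^2+\langle H\xi,\xi\rangle\big)e^Pds=-\int\langle\mathcal{J}\xi,\xi\rangle e^Pds,
$$
where $\mathcal{J}\xi=D^2\xi+P'D\xi+\langle T',\xi\rangle T'-(H\xi)^\perp$.

For a constant vector $w$ we have $Dw^\perp=-\langle w,T\rangle T'$. Also $DT'=(HT)^\perp-P'T'$. Substituting these gives
$$
\mathcal{J}w^\perp=-(Hw)^\perp .
$$
If $Hw=-\mu w$ and $\phi$ is a compactly supported function, integration by parts gives
\begin{equation}\label{translation}
I(\phi w^\perp)=\int(\phi'^2-\mu\phi^2)\abs{w^\perp}^2e^Pds .
\end{equation}
Since $H$ has two negative eigenvalues, we can choose a unit eigenvector $w$ with $\mu>0$ which is not parallel to $T(0)$. Take $\phi(s)=\max(0,1-\abs{s}/R)$. As $\abs{w^\perp}^2e^P\leq1$, the positive term in $(\ref{translation})$ is at most $2/R$. The negative term stays away from zero as $R\to\infty$. This contradicts stability.
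\end{proof}

\subsection{Ignoring handles of index at least two}
Let $u=\chi\circ f$ with $\chi'\geq0$. At a point where a solution of $(\ref{geo})$ is tangent to a level set of $f$, we have
\begin{equation}\label{convex}
(f\circ\gamma)''=\Hess f(T,T)+K\chi'(f)\abs{\nabla f}^2 .
\end{equation}

\begin{proposition}\label{ignore}
Let $f$ be a smooth function on a closed manifold $(X,g)$ and let $W=\{f\leq0\}$. Suppose that all small positive values of $f$ are regular with convex level sets, and that at every critical point outside $W$ the Hessian has at least two negative eigenvalues. Then there is a metric $e^{2K\chi(f)}g$, equal to $g$ on $W$, for which $W$ contains all stable lines and all stable segments with endpoints in $W$.
\end{proposition}
\begin{proof}
Choose $\chi$ smooth with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Suppose that the levels in $(0,\delta_0]$ are regular and convex. Apply Lemma \ref{blow} to $u=\chi\circ f$ and $A=\{f\geq\delta_0\}$, with $\delta$ less than the distance from $A$ to $W$.

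If the conclusion fails, there is a stable line, or a stable segment with endpoints in $W$, along which $f$ attains a positive maximum. By $(\ref{convex})$ the maximum is not in $(0,\delta_0]$. So it is attained in $A$, which contradicts Lemma \ref{blow}.
\end{proof}

\section{A metric on a thickened two-complex}\label{sec:model}

In this section $L$ is a closed connected manifold of dimension $n\geq5$, and $G=\pi_1(L)$ has finite order $m$. We put $k=n-2\geq3$. Our goal is the following.

\begin{proposition}\label{core}
There is a compact connected codimension zero submanifold $W\subset L$ such that
\begin{enumerate}
\item $W$ is built from handles of index at most two, and $\pi_1(W)\to G$ is surjective;
\item $W$ has a metric with strictly convex boundary and without stable lines.
\end{enumerate}
\end{proposition}

We will obtain $W$ as one quarter of a manifold with two commuting reflections. The mirrors are totally geodesic, and this will give the convexity of $\partial W$.

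\subsection{The topology of $W$}
Choose an embedded bouquet of circles in $L$ whose fundamental group surjects onto $G$. Its regular neighborhood $Q$ is a one-handlebody. Hence $Q\cong S\times D^k$ for a compact connected surface $S$ with non-empty boundary, possibly non-orientable. Let $\tilde S\to S$ be the connected $m$-sheeted cover given by the kernel of $\pi_1(S)\to G$. It is orientable, since its loops become contractible in $L$.

We identify $D^k$ with the hemisphere $\{x_k\geq0\}\cup\{\infty\}$ in $S^k=\R^k\cup\{\infty\}$. Its boundary contains the plane $\R^2$ of the first two coordinates. Choose a smooth map
$$
p:\tilde S\to\R^2
$$
which is injective on each fiber of $\tilde S\to S$. A generic map has this property over a spine of $S$, because the spine is a graph. So it has it over a regular neighborhood of the spine, which we may take as $S$. We arrange that $p$ is independent of the collar coordinate near $\partial\tilde S$.

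The graph of $p$ is a copy of $\tilde S$ in $S\times\partial D^k$. Let $N\cong\tilde S\times D^{k-1}$ be its tubular neighborhood there. A map $\alpha:\tilde S\to SO(2)$ acts on $N$ by rotating the first two coordinates of $D^{k-1}$.

\begin{lemma}\label{topology}
For every embedding $j_0:N\to\partial D^n$ there is $\alpha:\tilde S\to SO(2)$ such that $Q\cup_{j_0\circ\alpha}D^n$ is diffeomorphic to a submanifold $W\subset L$ satisfying Proposition \ref{core} $(1)$.
\end{lemma}
\begin{proof}
The manifold $N$ is an orientable one-handlebody of dimension $n-1\geq4$. Add to $Q$ an outer collar $N\times[0,1]\subset L$. In $N\times\{1\}$ choose disjoint circles, one for each one-handle of $N$, each running once over its own handle and missing the others. They are contractible in $L$. They are also contractible in the closure of the complement of the enlarged $Q$, since removing a graph does not change $\pi_1(L)$. As $n\geq5$, they bound disjoint properly embedded disks there. Add neighborhoods of these disks as two-handles, and call the result $W$. It satisfies $(1)$.

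The two-handles cancel the one-handles of $N\times[0,1]$. So $W=Q\cup_jD^n$ for some embedding $j:N\to\partial D^n$. After a reflection of $D^n$, the embeddings $j$ and $j_0$ induce the same orientation on $N$. By the disk theorem and general position, they agree up to isotopy on the zero-handle and on the cores of the one-handles. The remaining difference is one framing in $\pi_1(SO(n-2))=\Z/2$ for each one-handle. Composing $j_0$ with $\alpha$ changes these framings by the winding numbers of $\alpha$ modulo two, and these can be prescribed freely. Hence $j$ is isotopic to $j_0\circ\alpha$ for a suitable $\alpha$.
\end{proof}

Let $B$ and $\Gamma$ be the doubles of $S$ and $\tilde S$. Then $\Gamma\to B$ is a covering of closed connected surfaces. It commutes with the reflections, which we denote by $\iota_1$. Fix an $\iota_1$-invariant metric $g_B$ and let $g_\Gamma$ be its lift. For now $\alpha$ is arbitrary, but independent of the collar coordinate near $\partial\tilde S$. We extend $p$ and $\alpha$ to $\iota_1$-invariant maps on $\Gamma$.

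We write $\iota_2$ for the reflection in the last coordinate of a Euclidean space or of its one-point compactification. On $S^{n-1}=\R^{n-1}\cup\{\infty\}$ we let $\iota_1$ be the reflection in the first coordinate. The words \textit{invariant} and \textit{equivariant} refer to both $\iota_1$ and $\iota_2$.

\subsection{The metric on the ball}
First we choose the cross-section.

\begin{lemma}\label{link}
There are an invariant metric $h$ on $S^{n-1}$ and an equivariantly embedded tube
$$
\cT=\Gamma\times\{y\in\R^{k-1}\mid\abs{y}\leq\delta\}\subset S^{n-1},
$$
meeting $\{x_1\geq0\}$ in the part over $\tilde S$, such that $h=g_\Gamma+\abs{dy}^2$ on $\cT$ and every stable segment with endpoints in $\cT$ lies in $\cT$.
\end{lemma}
\begin{proof}
Suppose that $\tilde S$ has genus $a$ and $a'$ boundary circles. Let $\Omega\subset\R^2$ be a round disk with round holes, symmetric under $x_1\mapsto-x_1$, with $a'-1$ holes centered on the axis and $a$ holes on each side. Solve $\Delta\varphi=1$ on $\Omega$ with $\varphi=0$ on $\partial\Omega$. The solution is symmetric and negative in the interior, and its outward derivative is positive. Extend it to a symmetric smooth function on $\R^2$, positive outside $\Omega$ and equal to $x_1^2+x_2^2$ near infinity, whose only critical points outside $\Omega$ are non-degenerate maxima, one in each hole.

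On $\R^{n-1}$ put
$$
y=(x_3^2+\varphi(x_1,x_2),x_4,\dots,x_{n-1}),\qquad f=\abs{y}^2 .
$$
The regular level $\{y=0\}$ is a closed surface. Its half $\{x_1\geq0\}$ is connected and orientable, of genus $a$ with $a'$ boundary circles. So we can identify the level equivariantly with $\Gamma$, and for small $\delta$ we can identify $\{\abs{y}\leq2\delta\}$ with the product of $\Gamma$ and a disk.

At a critical point with $f>0$ we have $x_3=\dots=x_{n-1}=0$ and $d\varphi=0$. The Hessian of $f$ in the first three coordinates is $2\varphi\cdot\Hess(x_3^2+\varphi)$. If $\varphi<0$, it is negative in the $x_3$-direction and in one more direction, since $\Delta\varphi=1$. If $\varphi>0$, it is negative on the $(x_1,x_2)$-plane. Near infinity $f$ is radially increasing. We change it there, keeping it invariant and radially increasing, so that it extends to $S^{n-1}$ with a non-degenerate maximum at $\infty$.

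Choose an invariant metric which equals $g_\Gamma+\abs{dy}^2$ for $\abs{y}\leq2\delta$. Then apply Proposition \ref{ignore} to $f-\delta^2$.
\end{proof}

Next we fill in this sphere so that no stable line goes far inside.

\begin{lemma}\label{tip}
There are an invariant metric on $\R^n$, a closed ball $D_0$ centered at the origin, and numbers $0<z_1<z_2$ with the following properties.
\begin{enumerate}
\item $\R^n-D_0$ is equivariantly isometric to $(z_1,\infty)\times S^{n-1}$ with the metric $2z(dz^2+h)$.
\item Every geodesic with $\gamma(0)\in D_0$ has an unstable subsegment containing $\gamma(0)$ and lying in $D_0\cup\{z<z_2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth odd function $w$ with $w'(0)=1$, $w'''(0)<0$, $w''<0$ on $(0,\infty)$, and $w(r)=r^{1/3}$ for $r\geq2$. Choose a smooth path $h_s$ of invariant metrics, unit round for $s\leq1$ and equal to $h$ for $s\geq2$. For small $\eta>0$ consider the complete metric
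$$
dr^2+w(r)^2h_{\eta\log r}.
$$
Let $\mathcal{S}=\nabla\partial_r$. For a unit vector $e$ tangent to a level sphere, let $\nu(e)$ be the component of $\mathcal{S}e$ orthogonal to $e$. Where the metric is a warped product, $\nu(e)=0$ and $\sec(\partial_r,e)=-w''/w>0$. In the remaining compact region, $\mathcal{S}=(\frac13+O(\eta))/r$ and $\nabla_{\partial_r}\mathcal{S}=(-\frac13+O(\eta))/r^2$. There the Riccati equation gives
$$
\sec(\partial_r,e)=(\tfrac29+O(\eta))/r^2,\qquad\abs{\nu(e)}^2=O(\eta^2)/r^2 .
$$
Fix $\eta$ so small that $\sec(\partial_r,e)-\abs{\nu(e)}^2$ has a positive lower bound on every bounded set.

A unit speed geodesic which is not radial can be written as $\gamma'=\cos\theta\,\partial_r+\sin\theta\,e$ with $\sin\theta>0$. Put $J=-\sin\theta\,\partial_r+\cos\theta\,e$. Then $J'$ is orthogonal to $J$ and $\gamma'$. Differentiating $\partial_r=\cos\theta\,\gamma'-\sin\theta\,J$ gives $J'=-\nu(e)$. For a radial geodesic let $J$ be a parallel unit normal field. In both cases
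$$
I(\phi J)=\int\phi'^2-\big(\sec(\gamma',J)-\abs{J'}^2\big)\phi^2\ ds,
$$
and the expression in parentheses has a positive lower bound on bounded sets.

Let $D_0=\{r\leq e^{2/\eta}\}$ and $\phi(s)=\max(0,1-\abs{s}/R)$ with $R\geq2$. If $\gamma(0)\in D_0$, then $I(\phi J)\leq2/R-c$ with $c$ independent of $\gamma$ and $R$. This proves $(2)$. For $(1)$, put $z=\frac32r^{2/3}$ and multiply the metric by $3$.
\end{proof}

\subsection{A bundle of punctured spheres}
Let $\cE$ be the complement of the graph of $p$ in $B\times S^k$. It is a bundle over $B$, whose fiber $\Sigma_b$ is $S^k$ with the $m$ points $p(s)$ removed, for $s\in\Gamma$ over $b$. Near the puncture $p(s)$ we use the coordinate
\begin{equation}\label{coordinate}
X=\alpha(s)\frac{x-p(s)}{\abs{x-p(s)}^2},\qquad X=(\rho,Y)\in\R\times\R^{k-1}.
\end{equation}
This identifies the end of $\cE$ equivariantly with the product of $\Gamma$ and the exterior of a ball in $\R^k$.

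\begin{lemma}\label{fiber}
There is an invariant smooth family of metrics $g_b$ on $\Sigma_b$, equal to $\abs{dX}^2$ for large $\abs{X}$, such that no compact subset of any $\Sigma_b$ contains a stable line.
\end{lemma}
\begin{proof}
Start with any invariant family which is equal to $\abs{dX}^2$ for large $\abs{X}$. Define
$$
F_b(x)=-\log(1+\abs{x}^2)-\sum_{s\mapsto b}\log\abs{x-p(s)}^2,\qquad f_b=e^{F_b/(m+1)} .
$$
In the coordinate $\hat x=x/\abs{x}^2$ at $\infty\in S^k$, the function $f_b$ is $\abs{\hat x}^2$ times a smooth positive function. So $f_b$ is a proper smooth function on $\Sigma_b$ with a non-degenerate minimum at $\infty$.

The derivative of $F_b$ with respect to $x_3^2+\dots+x_k^2$ is negative. Hence the other critical points lie in $\R^2$, where the Hessian splits and is negative definite in the $k-2\geq1$ normal directions. The restriction of $F_b$ to $\R^2$ is strictly superharmonic, which gives one more negative direction.

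Near a puncture, $e^{F_b}=\abs{X}^2\psi(X/\abs{X}^2)$ with $\psi$ smooth and positive. Its Euclidean Hessian tends to $2\psi(0)$ times the identity as $\abs{X}\to\infty$. So there is $R$, independent of $b$, such that all levels of $f_b$ in $[R,\infty)$ are regular and strictly convex.

Choose a non-decreasing function $\chi$ with $\chi'>0$ on $[0,R]$ and $\chi=0$ on $[R+1,\infty)$. Multiply the metrics by $e^{2K\chi(f_b)}$ with $K$ large. If a compact set contains a stable line, then $f_b$ attains a maximum along some stable line. This maximum cannot be at least $R$ by $(\ref{convex})$, and it cannot be at most $R$ by Lemma \ref{blow}.
\end{proof}

In the next lemma, derivatives are taken along the fibers with respect to $g_b$.

\begin{lemma}\label{potential}
For all large $\kappa$ there are invariant positive functions $V_\kappa$ on $\cE$, equal to $e^{\kappa\rho}$ outside a compact set, such that
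\begin{equation}\label{steep}
\abs{\nabla V_\kappa}\leq C\kappa V_\kappa,\qquad\Hess V_\kappa\geq-C\kappa V_\kappa\,g_b,\qquad\Delta V_\kappa\geq c\kappa^2V_\kappa .
\end{equation}
The compact set and the constants are independent of $\kappa$.
\end{lemma}
\begin{proof}
Fix a fiber. Choose a Morse function $\rho_0$ on it which equals $\rho$ outside a compact set and has no local maximum. This is possible because the fiber is connected: local maxima can be cancelled against critical points of index $k-1$, as in the index zero case of \cite[Theorem 8.1]{Mi2}.

In a Morse chart at each critical point, pick a coordinate vector $w$ in which the Hessian is positive. Let $\psi_\pm$ be diffeomorphisms supported in these charts, which are translations by $\pm\delta' w$ on the ball of radius $2\delta'$, for a small $\delta'>0$. Put $\rho_\pm=\rho_0\circ\psi_\pm$. At every critical point of $\rho_+$ we have $\rho_->\rho_+$, and conversely. Hence $\abs{d\rho_\pm}\geq c$ wherever $\rho_\pm\geq\rho_\mp$. The function $V=\frac12(e^{\kappa\rho_+}+e^{\kappa\rho_-})$ satisfies
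$$
\Hess V=\tfrac12\kappa^2\sum_\pm e^{\kappa\rho_\pm}d\rho_\pm\otimes d\rho_\pm+O(\kappa V),
$$
and $(\ref{steep})$ follows for large $\kappa$.

The same functions work on nearby fibers, through a local trivialization which preserves $X$ near infinity. The inequalities $(\ref{steep})$ are preserved by convex combinations. So we can patch with a partition of unity on $B$ and then average over the reflections.
\end{proof}

We rescale $X$, the metrics and $\kappa$ by constants so that $g_b=\abs{dX}^2$ and $V_\kappa=e^{\kappa\rho}$ on a neighborhood of the \textit{end} $\Gamma\times\{\abs{X}\geq1\}$. The closure $\cC$ of the complement of the end is compact, and we call it the \textit{core}. Define
$$
Z=\cC\cup\{\abs{Y}\leq1,\ \rho\geq-1\},\qquad Z'=\cC\cup\{\abs{Y}\leq1,\ -1\leq\rho\leq4\},
$$
where the sets in braces are subsets of the end. Note that $Z'$ is compact.

\begin{lemma}\label{autonomous}
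For large $\kappa$ and every $b\in B$, the system $(\Sigma_b,g_b,V_\kappa)$ has no stable trajectory which is defined on $\R$ and stays in $Z'$.
\end{lemma}
\begin{proof}
Suppose there are such trajectories $x_\kappa$ with $\kappa\to\infty$. Let $E>0$ be the energy of $x_\kappa$. After rescaling time, $x_\kappa$ is a stable trajectory for the potential $\hat V=V_\kappa/E$, with $\frac12\abs{x_\kappa'}^2+\hat V=1$. Sum $(\ref{second})$ over the fields $\phi e_i$, where $e_i$ is a parallel orthonormal frame. This gives
$$
\int\phi^2\Delta\hat V\leq C\int(\phi'^2+\phi^2).
$$
By $(\ref{steep})$, the functions $\kappa\hat V(x_\kappa)$ tend to zero in $L^1_{loc}(\R)$. The same then holds for $\hat V$, for $\abs{\nabla\hat V}$ and for the negative part of $\Hess\hat V$ along $x_\kappa$. So a subsequence converges in $C^1_{loc}$ to a geodesic of speed $\sqrt2$ in some $\Sigma_b\cap Z'$. For compactly supported fields $\xi$ with fixed coefficients in the frames $e_i$, stability gives
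$$
\int\abs{\xi'}^2-\langle R(\xi,x_\kappa')x_\kappa',\xi\rangle\geq\int\Hess\hat V(\xi,\xi)\geq-o(1).
$$
Hence the limit is a stable line, contrary to Lemma \ref{fiber}.
\end{proof}

Fix such a $\kappa$. Choose a smooth convex function $v$ with $v(\rho)=e^{\kappa\rho}$ for $\rho\leq5$ and $v(\rho)=a_\infty\rho+v_0$ for $\rho\geq6$, where $a_\infty>0$ and $v_0$ are constants. Let $V$ be equal to $V_\kappa$ on the core and to $v(\rho)$ on the end. From now on constants may depend on $V$.

\subsection{Slowly varying fibers}
Fix an invariant connection on $\cE\to B$ whose parallel transport preserves $X$ on the end. Given a curve $b:\R\to B$, parallel transport identifies all the fibers $\Sigma_{b(\tau)}$. We get a time-dependent system on one fixed fiber, with Lagrangian and energy
$$
\cL=\tfrac12\abs{x'}^2_{b(\tau)}-V_{b(\tau)}(x),\qquad E=\tfrac12\abs{x'}^2_{b(\tau)}+V_{b(\tau)}(x).
$$
On the end it is autonomous, with equations $Y''=0$ and $\rho''=-v'(\rho)$.

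\begin{proposition}\label{slow}
There is $\epsilon>0$ such that, if $\abs{b'}\leq\epsilon$ and $\abs{\nabla_\tau b'}\leq\epsilon$, this system has no stable trajectory which is defined on $\R$ and stays in $Z$.
\end{proposition}
\begin{proof}
By compactness of the core, for $\epsilon\leq1$ the partial derivatives in time satisfy
\begin{equation}\label{error}
\abs{\partial_\tau\cL}+\abs{\partial_\tau^2\cL}\leq C\epsilon E .
\end{equation}
Along a trajectory $E'=-\partial_\tau\cL$. On $Z'$ we have $E\geq\min_{Z'}V>0$.

\textit{Step 1.} We claim that for small $\epsilon$, every stable segment in $Z'$ has duration at most $C/\sqrt{E_0}$, where $E_0$ is its energy at the midpoint. Otherwise there is a sequence of stable segments with $\epsilon\to0$ whose durations, multiplied by $\sqrt{E_0}$, go to infinity. Rescale time by $\sqrt{E_0}$ about the midpoint. A subsequence converges to a stable trajectory $\R\to\Sigma_b\cap Z'$ of energy one, for an autonomous potential $\lambda V$ with $\lambda=\lim1/E_0\in[0,\infty)$. Lemma \ref{fiber} excludes $\lambda=0$ and Lemma \ref{autonomous} excludes $\lambda>0$. This proves the claim.

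In particular the durations are bounded. By $(\ref{error})$, the energy changes by a bounded factor on such a segment $[\tau_1,\tau_2]$. Therefore
\begin{equation}\label{passage}
\int_{\tau_1}^{\tau_2}\abs{\partial_\tau^2\cL}\,d\tau\leq C\epsilon\sqrt{E(\tau_2)} .
\end{equation}

\textit{Step 2.} Suppose that $x:\R\to Z$ is a stable trajectory. A \textit{flight} is a maximal interval on which $x$ lies in the end with $\rho>2$. Put $a=v'(2)>0$. During a flight $\rho''\leq-a$, so flights are bounded. Call a flight \textit{deep} if it reaches $\rho>4$. There are infinitely many deep flights by Step 1, and only finitely many meet any bounded interval. Choose two consecutive ones, and let $[\tau_1,\tau_2]$ be the interval between them. On this interval $x$ stays in $Z'$. Put
$$
c_1=-\rho'(\tau_1)>0,\qquad c_2=\rho'(\tau_2)>0 .
$$
We will construct a field $\xi$, supported on $[\tau_1,\tau_2]$ and the two flights, with $I(\xi)<0$.

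On $[\tau_1,\tau_2]$ take $\xi=x'$. To compute its contribution, let $\mathcal{A}(\lambda)$ be the action of $\tau\mapsto x(\tau+\lambda)$ on this interval. Then
$$
\mathcal{A}(\lambda)=\int_{\tau_1+\lambda}^{\tau_2+\lambda}\cL(\tau-\lambda,x(\tau),x'(\tau))\,d\tau .
$$
Near the endpoints the system is flat and autonomous, and $\frac{d}{d\tau}\cL=2\langle x',x''\rangle$ there. So
$$
\mathcal{A}''(0)=2\big[\langle x',x''\rangle\big]_{\tau_1}^{\tau_2}+\int_{\tau_1}^{\tau_2}\partial_\tau^2\cL\,d\tau .
$$
On the other hand, the endpoints of this variation have acceleration $x''$. The second variation formula therefore gives $\mathcal{A}''(0)=I_{[\tau_1,\tau_2]}(x')+[\langle x',x''\rangle]_{\tau_1}^{\tau_2}$. At both endpoints $x''=-a\,\partial_\rho$. With $(\ref{passage})$ we get
\begin{equation}\label{middle}
I_{[\tau_1,\tau_2]}(\xi)\leq-a(c_1+c_2)+C\epsilon\sqrt{E(\tau_2)} .
\end{equation}

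\textit{Step 3.} Shift time so that the second flight is $(0,T)$. The quantity $\frac12\rho'^2+v(\rho)$ is constant on it. Hence $\abs{\rho'}\leq c_2$, $\rho'(T)=-c_2$ and $\frac12c_2^2\geq v(4)-v(2)$. Since the flight is deep, $c_2T\geq4$. Since $Y$ is affine and $\abs{Y}\leq1$, we get
$$
\abs{Y'}\leq2/T\leq c_2/2 .
$$
It follows that $E(\tau_2)\leq Cc_2^2$. In the coordinates $(\rho,Y)$ define
$$
\xi=\big(\tfrac12(c_2+\rho'),\ (1-\tau/T)Y'\big).
$$
This equals $x'$ at the start of the flight and vanishes at its finish. We have
$$
I_{[0,T]}(\xi)=\frac{\abs{Y'}^2}{T}+\frac14\int_0^T\rho''^2-v''(\rho)(c_2+\rho')^2\ d\tau .
$$
Let $a_*\geq a$ be the maximum of $v'(\rho)$ on the flight. Using $\rho'''=-v''\rho'$ and $v''\geq0$, we find
$$
\int_0^T(\rho''^2-v''\rho'^2)=\big[\rho'\rho''\big]_0^T=2ac_2,\qquad\int_0^Tv''\rho'=0,
$$
$$
c_2\int_0^Tv''\geq\int_0^Tv''\abs{\rho'}=2(a_*-a).
$$
Also $2c_2=\int_0^Tv'\leq a_*T$, so $\abs{Y'}^2/T\leq a_*c_2/8$. Adding up,
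$$
I_{[0,T]}(\xi)\leq\tfrac18a_*c_2+ac_2-\tfrac12a_*c_2\leq\tfrac58ac_2 .
$$
By reversing time, we extend $\xi$ over the first flight with contribution at most $\frac58ac_1$. Together with $(\ref{middle})$ this gives
$$
I(\xi)\leq-\tfrac38a(c_1+c_2)+C\epsilon c_2 .
$$
The constant is independent of the trajectory. So $I(\xi)<0$ for small $\epsilon$, a contradiction.
\end{proof}

\subsection{Gluing}
Fix $z_0>z_2+1$ and take the ball $D_0\cup\{z\leq z_0+1\}$ from Lemma \ref{tip}. For small $\sigma>0$ introduce the coordinates
$$
\rho=(z_0-z)/\sigma,\qquad Y=y/\sigma,
$$
the second one being defined over $\cT$. Remove $\Gamma\times\{\abs{X}<1\}$ from the ball, and glue in the core $\cC$ by means of $X=(\rho,Y)$. Call the resulting compact manifold $\mathcal{W}$.

Let $g^v$ be the family $g_b$, extended by zero on the horizontal spaces. On $\mathcal{W}-D_0$ define a metric $g_\sigma$ and a potential $U$ by
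$$
\begin{aligned}
g_\sigma&=dz^2+h,& U&=-z_0+\sigma(v(\rho)-v_0)/a_\infty&&\text{outside }\cC,\\
g_\sigma&=g_B+\sigma^2g^v,& U&=-z_0+\sigma(V-v_0)/a_\infty&&\text{on }\cC .
\end{aligned}
$$
These are smooth and invariant, since the two lines agree on the part of the end which lies over $\cT$. We have $U=-z$ for $z\leq z_0-6\sigma$, and $U=-z_0+O(\sigma)$ elsewhere. So for small $\sigma$, the tensor $-2U\cdot g_\sigma$ is a metric which agrees with that of Lemma \ref{tip} on $\{z\leq z_2\}$. We extend it over $D_0$ by the latter metric.

\begin{proposition}\label{glued}
For small $\sigma$ the manifold $\mathcal{W}$ contains no stable line.
\end{proposition}
\begin{proof}
A stable line misses $D_0$ by Lemma \ref{tip}. On $\mathcal{W}-D_0$ the function $-U$ lies between two positive constants independent of $\sigma$. So Lemma \ref{maupertuis} turns the line into a stable trajectory $q(t)$ of $(g_\sigma,U)$, defined on $\R$, with $\abs{q'}_{g_\sigma}\leq C$.

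Consider a maximal interval on which $q$ is outside $\cC$. There the system splits. The coordinate $z$ satisfies $z''=v'(\rho)/a_\infty$, which has a positive lower bound for fixed $\sigma$. Since $z$ is bounded, the interval is bounded, and at its endpoints $\abs{X}=1$. The component of $q$ in $S^{n-1}$ is constant or is a stable $h$-geodesic with endpoints in $\cT$. It stays in $\cT$ by Lemma \ref{link}. Hence $Y$ is affine and $\rho$ is concave on the interval, which gives $\abs{Y}\leq1$ and $\rho\geq-1$.

We can therefore view $q$ as a stable trajectory in $Z\subset\cE$, for the metric $g_B+\sigma^2g^v$ and the potential $\sigma V/a_\infty$. Let $b(t)$ be its projection to $B$. Clearly $\abs{b'}\leq C$. Let $\zeta$ be a vector field on $B$ with horizontal lift $\tilde\zeta$. The equation of motion gives
$$
\frac{d}{dt}g_B(b',\zeta)=\tfrac12(\mathrm{Lie}_\zeta g_B)(b',b')+\tfrac12\sigma^2(\mathrm{Lie}_{\tilde\zeta}g^v)(q',q')-\sigma\,\tilde\zeta V/a_\infty .
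$$
The tensor $\mathrm{Lie}_{\tilde\zeta}g^v$ and the function $\tilde\zeta V$ are independent of $\sigma$ and supported in the core. The norm of $q'$ in the fixed metric $g_B+g^v$ is at most $C/\sigma$. So the right hand side is bounded independently of $\sigma$. Using finitely many fields $\zeta$ which span $TB$, we get $\abs{\nabla_tb'}\leq C$.

Now put $\tau=t/\sqrt{\sigma a_\infty}$, and consider only variations of $q$ with the same projection $b$. Up to a positive factor and an additive constant, their action is $\int\cL\,d\tau$. So $q$ gives a stable trajectory of $\cL$ in $Z$. In the time $\tau$, the velocity of $b$ is $O(\sqrt\sigma)$ and its acceleration is $O(\sigma)$. This contradicts Proposition \ref{slow} when $\sigma$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Cut $\mathcal{W}$ along the mirrors of $\iota_1,\iota_2$ and along $\{z=z_0+\frac12\}$. Let $W_0$ be the inner piece on the positive sides of both mirrors. It is the union of two parts. One is a quarter ball, with a bundle of half-disks over $\tilde S$ removed from its boundary. The other is $S\times D^k$, with the bundle of half-disks centered on the graph of $p$ removed. These removals do not change the diffeomorphism types, so the parts are $D^n$ and $Q$. They are glued along a bundle of hemispheres over $\tilde S$, which corresponds to $N\subset\partial Q$. By $(\ref{coordinate})$ the gluing map is $j_0\circ\alpha$, where the isotopy class of $j_0:N\to\partial D^n$ does not depend on $\alpha$ or $\sigma$. We choose $\alpha$ by Lemma \ref{topology}, so that $W_0\cong W$.

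The three faces of $W_0$ meet orthogonally. Two of them are totally geodesic. The third is convex, since $-U$ increases with $z$. Multiply the metric by $e^{2\eta\psi}$, where $\psi$ has positive outward derivative on each face and $\eta>0$ is small. The faces become strictly convex. By Proposition \ref{glued} and Lemma \ref{compact}, there is still no stable line. Each face now has a defining function with positive definite Hessian near it. A regularized maximum of these functions rounds the corners and keeps the boundary strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(2)$. A minimizing geodesic in the universal cover has length at most $\ell$. So the cover is compact and $\pi_1(L)$ is finite.

Assume $(1)$. If $n=2$ or $3$, then $L$ has a metric of constant positive curvature, by uniformization or by Perelman's theorem \cite{MT}. Such a metric has no stable line.

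For $n\geq5$ take $W$ from Proposition \ref{core}, and let $W'$ be the closure of $L-W$. The spine of $W$ has codimension at least three. By general position, $\partial W$ and $W'$ are connected, and the maps $\pi_1(\partial W)\to\pi_1(W)$ and $\pi_1(W')\to\pi_1(L)$ are isomorphisms. So Theorem \ref{wall} applies to $W'$. It gives a function $f$ on $L$ with regular value $0$ and $W=\{f\leq0\}$, whose critical points outside $W$ are non-degenerate of index at least two. Extend the metric of $W$ to $L$. The levels of $f$ near $0$ are strictly convex. By Proposition \ref{ignore}, we can change the metric outside $W$ so that all stable lines lie in $W$. Hence there are none.

Metrics whose closed geodesics are all non-degenerate are $C^\infty$-dense \cite{An}. By Lemma \ref{compact} we can choose one for which all segments of some length $\ell$ are unstable. This gives $(2)$. The parameter circle of a closed geodesic $\gamma$ contains $\lfloor\length(\gamma)/\ell\rfloor$ such segments with disjoint interiors. Each supports a field of negative second variation, which proves $(\ref{linear})$.
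\end{proof}

\section{Examples and extensions}\label{sec:examples}

\subsection{Lagrangians in Calabi-Yau manifolds}
Let $c_1(TM)=0$. Following \cite{TV,Sun}, a contact hypersurface in $M$ is index bounded if its contact form is non-degenerate, its closed Reeb orbits are contractible in $M$, and the orbits of each Conley-Zehnder index have bounded length.

Theorem 1.1 of \cite{Sun} concerns a Liouville domain $D\subset M$ with such a boundary, for which the relative class $[\tilde\omega]\in H^2(M,D;\R)$ of $\omega$ and the Liouville form is integral. For each truncated Novikov ring $\Lambda_E$ it gives a spectral sequence from $SH(D;\Lambda_E)$ to $SH_M(D;\Lambda_E)$. The inverse limit over $E$ recovers $SH_M(D)$ over the Novikov field.

\begin{proof}[Proof of Corollary \ref{lag}]
Take the metric of Theorem \ref{main}, and let $D$ be a small disk cotangent bundle, embedded as a Weinstein neighborhood. The closed Reeb orbits on $\partial D$ correspond to closed geodesics, with proportional lengths. They are non-degenerate and contractible in $M$. The Maslov homomorphism on $\pi_2(M,L)$ vanishes on the image of $\pi_2(M)$. This image has finite index, so the homomorphism is zero. Hence the Conley-Zehnder index of an orbit is the Morse index of the geodesic \cite[Lemma 2.1]{CiM}, and $\partial D$ is index bounded by $(\ref{linear})$.

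Since $H_1(L;\Z)$ is finite, the image of $H_2(M;\Z)$ in $H_2(M,D;\Z)$ has finite index. So if $[\omega]$ is rational, a positive multiple of $[\tilde\omega]$ is integral.
\end{proof}

\begin{remark}
If $\pi_1(L)$ is residually finite, its finiteness is also necessary for an index bounded metric. Indeed, the shortest loop in a non-trivial free homotopy class has index zero. So there are only finitely many conjugacy classes. A finite quotient in which all the non-trivial ones survive is then an isomorphism.
\end{remark}

\subsection{Closed geodesics of small index}
Inequality $(\ref{linear})$ says nothing about short geodesics. Without one-handles, the method of Section \ref{sec:conf} controls these too, and it works in every dimension.

\begin{theorem}\label{closed}
Let $d\geq2$. Suppose that a closed manifold $L$ has a Morse function whose critical points all have index $0$ or at least $d$. Then $L$ has a metric satisfying Theorem \ref{main} $(2)$ in which every closed geodesic has index at least $d-1$.
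\end{theorem}
\begin{proof}
Call the function $u$. Choose $g$ so that the Hessians at the critical points have eigenvalues $\pm1$. By Lemmas \ref{compact} and \ref{blow}, the metric $e^{2Ku}g$ has no stable line for large $K$. So it satisfies $(2)$.

Suppose there are closed geodesics of index less than $d-1$ with $K\to\infty$. Rescale at a maximum of $u$ along them, as in the proof of Lemma \ref{blow}. The $(-1)$-eigenspace of $H$ contains a $(d-1)$-dimensional subspace orthogonal to $T(0)$. If the rescaled lengths go to infinity, the form $w\mapsto I(\phi w^\perp)$ in $(\ref{translation})$ is negative definite on this subspace for large $R$. If they stay bounded, the limit is a non-constant closed curve, and the same holds with $\phi=1$ over one period. In both cases the index is at least $d-1$ for large $K$, a contradiction.
\end{proof}

For $n\neq4$, a simply-connected closed $n$-manifold has such a function with $d=2$, and a homotopy $n$-sphere has one with $d=n$, see \cite{Mi2,MT}. So in these dimensions a closed connected manifold is simply-connected if and only if it has a metric without closed geodesics of index zero. Also, every exotic sphere in these dimensions has a metric whose closed geodesics all have index at least $n-1$, as on the round sphere.

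\begin{remark}
The proof of Proposition \ref{core} needs $n\geq5$ both to embed the disks in Lemma \ref{topology} and to have $k\geq3$ in Lemma \ref{fiber}. We do not know whether Theorem \ref{main} holds for all smooth four-manifolds.
\end{remark}

\end{document}
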